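\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Weyl bound via van der Corput's inequality]{Weyl bound for $\mathrm{GL}(2)$ in $t$-aspect via van der Corput's inequality on the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $L(1/2+it,g)\ll_g |t|^{1/3}\log|t|$ for holomorphic and Maass cusp forms $g$ of any level and nebentypus. The Cauchy--Schwarz inequality removes the cusp form from Hecke's integral, and the first and second derivative tests bound what is left. No delta method, summation formula, approximate functional equation or spectral decomposition is used.
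\end{abstract}
\maketitle

\section{Introduction and statement of result}

Fix a Hecke cusp form $g$, holomorphic or Maass, of level $M$ and nebentypus $\chi$, and write $\lambda_g(n)$ for its normalized Fourier coefficients. The series
\[
L(s,g)=\sum_{n\geq1}\lambda_g(n)n^{-s}\qquad(\Re s>1)
\]
extends to an entire function. On the critical line convexity gives $L(1/2+it,g)\ll_{g,\varepsilon}|t|^{1/2+\varepsilon}$ for $|t|\geq2$, and the Weyl bound replaces the exponent $1/2$ by $1/3$.

At level one the Weyl bound is due to Good \cite{Good} for holomorphic forms. Jutila \cite{Jut87} found a second proof, based on Farey arcs and Voronoi summation, which Meurman \cite{Meu} adapted to Maass forms. Booker, Milinovich and Ng \cite{BMN} carried Jutila's method to primitive holomorphic forms of any level and obtained $|t|^{1/3}\log|t|$. Aggarwal \cite{Agg} then proved the bound $|t|^{1/3+\varepsilon}$ for both kinds of forms, with any level and nebentypus, by a `trivial' delta method. Later proofs include Leung's \cite{Leung}, in the same generality, and Panigrahy's \cite{Pan}, for holomorphic forms of level one. The simplest we know of is the Bessel delta method of Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ}, which is written out for holomorphic newforms. These four proofs all pass through an approximate functional equation, a delta symbol, the Voronoi and Poisson formulas, and an analysis of the resulting integral transforms. For exponents below $1/3$ at level one, see \cite{HMSS}.

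Our purpose is to prove Aggarwal's theorem without any of these steps, by working with the cusp form itself in place of its coefficients. Write $z=x+iy$ for a point of the upper half plane $\BH$, and $d\mu=y^{-2}dx\,dy$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BZ)$ put
\[
\theta_\gamma(z)=\arg(cz+d)\in(-\pi,\pi].
\]
A continuous function $\phi$ on $\BH$ has \emph{weight} $k\in\BZ$ for a subgroup $\Gamma$ if $\phi(\gamma z)=e^{ik\theta_\gamma(z)}\phi(z)$ for all $\gamma\in\Gamma$. Our main tool is van der Corput's differencing inequality, applied to a sum over $\Gamma$ whose terms are ordered by the angle $\theta_\gamma$.

\begin{Lemma}[Van der Corput's inequality on $\Gamma$]\label{vdc}
Let $\Gamma\subset\SL_2(\BZ)$ be a subgroup of finite index with $-I\notin\Gamma$, and let $\phi$ have weight $k$ for $\Gamma$. Let $\Psi$ be a bounded measurable function on $\BH$ with compact support, and suppose that $|\phi|\leq B$ wherever $\Psi\neq0$. For $0<\delta\leq1$ put $\Lambda(\theta)=\max(0,1-|\theta|/\delta)$. Then
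\begin{equation}\label{vdc ineq}
\bigg|\int_\BH\phi\,\Psi\,d\mu\bigg|^2\ll_\Gamma\frac{B^2}{\delta}\sum_{\gamma\in\Gamma}\int_\BH\Psi(\gamma z)\overline{\Psi(z)}\,e^{ik\theta_\gamma(z)}\Lambda(\theta_\gamma(z))\,d\mu(z).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\CF$ be a fundamental domain for $\Gamma$, and set $u_\gamma(z)=e^{ik\theta_\gamma(z)}\Psi(\gamma z)$ and $P=\sum_{\gamma\in\Gamma}u_\gamma$. This sum has a bounded number of nonzero terms at each point. We have $\int_\BH\phi\Psi\,d\mu=\int_\CF\phi P\,d\mu$. Since $|\phi|$ is $\Gamma$-invariant, $|\phi|\leq B$ wherever $P\neq0$. So the left side of \eqref{vdc ineq} is at most $B^2\mu(\CF)\int_\CF|P|^2d\mu$.

Now fix $z$, and read angles modulo $2\pi$. By the Cauchy--Schwarz inequality in $\omega$,
\[
|P|^2=\bigg|\frac1\delta\int_0^{2\pi}\sum_{\gamma:\ \theta_\gamma\in[\omega,\omega+\delta]}u_\gamma\ d\omega\bigg|^2
\leq\frac{2\pi}{\delta}\sum_{\gamma_1,\gamma_2\in\Gamma}u_{\gamma_1}\overline{u_{\gamma_2}}\,\Lambda(\theta_{\gamma_1}-\theta_{\gamma_2}),
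\]
because the set of $\omega$ for which the arc $[\omega,\omega+\delta]$ contains both angles has measure $\delta\Lambda(\theta_{\gamma_1}-\theta_{\gamma_2})$. Write $\gamma_1=\gamma\gamma_2$. The cocycle relation $\theta_{\gamma\gamma_2}(z)-\theta_{\gamma_2}(z)\equiv\theta_\gamma(\gamma_2z)$ shows that the summand is the integrand on the right of \eqref{vdc ineq}, evaluated at $\gamma_2z$. Summing over $\gamma_2$ and integrating over $\CF$ gives the integral over $\BH$.
\end{proof}

We apply the lemma on a thin sector close to the real axis. For a constant $\alpha>0$ and for $t>0$, let
\[
\CC=\{z\in\BH:\ \alpha t\leq x/y\leq2\alpha t\},\qquad D_X=\{z\in\CC:\ X\leq|z|<2X\},
\]
and define
\begin{equation}\label{main object}
S_\phi(X)=\int_{D_X}\phi(z)|z|^{-it}d\mu(z).
\end{equation}
If $\phi$ comes from $g$ and $\alpha$ is small, the same integral over all of $\CC$ equals $L(1/2-it,g)$ times a factor of size $t^{1/2}$ (Lemma \ref{hecke}). As $\mu(D_X)\asymp t$, the trivial estimate for $S_\phi(X)$ corresponds to convexity, and we have to save $t^{1/6}$.

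Several ideas here come from earlier work. Hecke integrals along rays close to the boundary were used by Sarnak \cite{Sar}, Michel and Venkatesh \cite{MV} and Vishe \cite{Vis}, among others. Removing the automorphic form from a period by Cauchy--Schwarz is a basic step in the work of Venkatesh \cite{Ven} and Nelson \cite{Nel}. The closest result, and our starting point, is that of Flaminio, Forni and Tanis \cite{FFT}. They obtain the exponent $5/6$ for additively twisted integrals along horocycles, by thickening the horocycle and controlling its close returns, and deduce bounds for Fourier coefficients. Our angle $\delta=t^{-2/3}$ was suggested by their thickening. They use unitary representations and Sobolev estimates, where we use the oscillation of the integrals in \eqref{vdc ineq}. Finally, estimating $\int_\CF|P|^2d\mu$ may be seen as a geometric counterpart of Jutila's proof of the Weyl bound through a spectral mean square \cite{Jut04}.

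The main estimate holds for every function of weight $k$ for the principal congruence subgroup $\Gamma(q)$.

\begin{Proposition}\label{main prop}
Let $\phi$ have weight $k$ for $\Gamma(q)$, where $q\geq1000$. For $t\geq4/\alpha$, $X\geq1$ and $0<\delta\leq1/4$,
\[
|S_\phi(X)|^2\ll_{q,k,\alpha}\frac{1}{\delta}\Big(t+X\log2X+\delta^{3/2}t^2\Big)\sup_{D_X}|\phi|^2.
\]
\end{Proposition}

The condition on $q$ costs nothing, since we may always pass to a smaller group. With $\delta=t^{-2/3}$ we obtain the main theorem of \cite{Agg}, with $t^\varepsilon$ replaced by a logarithm.

\begin{Theorem}\label{main theorem}
For every holomorphic or Hecke--Maass cusp form $g$, of any level $M$ and nebentypus $\chi$,
\[
L(1/2+it,g)\ll_g|t|^{1/3}\log|t|\qquad(|t|\geq2).
\]
\end{Theorem}

\section{Proof Sketch}

This section is only a guide to the exponents. Take $X=1$ and $|\phi|\leq1$, and apply Lemma \ref{vdc} with $\Psi(z)=|z|^{-it}$ on $D_1$. The identity matrix contributes $\mu(D_1)\asymp t$ to the sum over $\gamma$. If $z$ and $\gamma z$ both lie in $D_1$, they both have height about $1/t$, so $|cz+d|\asymp1$. The condition $|\theta_\gamma(z)|\leq\delta$ then forces $|c|\ll\delta t$, and there are $O(|c|)$ matrices for each $c\neq0$. On a horizontal line the phase $t\log|z/\gamma z|$ has second derivative of size $t|c|$, so each such matrix contributes $O(t\cdot(t|c|)^{-1/2})$. Therefore
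\[
|S_\phi(1)|^2\ll\frac1\delta\Big(t+\sum_{1\leq c\ll\delta t}(tc)^{1/2}\Big)\ll\frac t\delta+\delta^{1/2}t^2.
\]
The two terms agree at $\delta=t^{-2/3}$, where $S_\phi(1)\ll t^{5/6}$. Dividing by $t^{1/2}$ gives $t^{1/3}$. About $\log t$ dyadic values of $X$ matter.

\section{Preliminaries on automorphic forms}

The facts quoted in this section are standard; see \cite[Chapters 5, 14 and 15]{IK}. Put $e(x)=e^{2\pi ix}$ and $q=1000M$, so that $\chi(d)=1$ on $\Gamma(q)$. We attach to $g$ a function $\phi$ of some weight $k$ for $\Gamma(q)$, with an expansion
\begin{equation}\label{fourier}
\phi(z)=\sum_{n\geq1}\frac{\lambda_g(n)}{\sqrt n}\Big(W_+(ny)e(nx)+W_-(ny)e(-nx)\Big).
\end{equation}

\subsection{Holomorphic cusp forms}
If $g(z)=\sum_{n\geq1}\lambda_g(n)n^{(k-1)/2}e(nz)$ has weight $k\geq1$, take $\phi=y^{k/2}g$. Then $W_+(y)=y^{k/2}e^{-2\pi y}$ and $W_-=0$.

\subsection{Maass forms}
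If $g$ is an even or odd Maass cusp form of weight $0$, take $\phi=g$. Its Laplace eigenvalue $1/4+\ell^2$ is positive, so $|\Im\ell|<1/2$. Here $W_+(y)=2\sqrt y\,K_{i\ell}(2\pi y)$ and $W_-=\pm W_+$. Any Maass cusp form of weight $0$ is the sum of an even and an odd one, and so is covered by linearity. Hecke--Maass forms of weight $1$ also satisfy \eqref{fourier}, with $\ell$ real, $W_+(y)$ the Whittaker function $W_{1/2,i\ell}(4\pi y)$, and $W_-(y)$ a constant multiple of $W_{-1/2,i\ell}(4\pi y)$; see \cite[\S\S4--6]{DFI}.

\subsection{Decay and symmetries}\label{sym}
In all cases $\lambda_g(n)$ grows at most polynomially, and there is an $\eta>0$ such that
\begin{align}
|\phi(z)|+|\phi(-1/z)|&\ll e^{-\eta y}&&(z\in\BH),\label{decay}\\
|W_\pm(y)|+|yW_\pm'(y)|&\ll y^\eta e^{-y}&&(y>0).\label{W bound}
\end{align}
The first bound says that $\phi$ is bounded and decays exponentially at the cusps $\infty$ and $0$. Moreover $W_+(y)>0$ for all large $y$. We fix $\alpha>0$ so small that
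\begin{equation}\label{alpha}
W_+(y)>0\quad\text{for }y\geq1/(4\pi\alpha).
\end{equation}

The group $\Gamma(q)$ is normalized by $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ and by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Hence
\[
\widetilde\phi(z)=\overline{\phi(-\bar z)}\qquad\text{and}\qquad
\phi^*(z)=\Big(\frac z{|z|}\Big)^{-k}\widetilde\phi(-1/z)=\Big(\frac z{|z|}\Big)^{-k}\,\overline{\phi(1/\bar z)}
\]
again have weight $k$ for $\Gamma(q)$, and both satisfy \eqref{decay}. The function $\widetilde\phi$ belongs to the dual form $\bar g$, whose coefficients are $\overline{\lambda_g(n)}$. Since $|L(1/2+it,g)|=|L(1/2-it,\bar g)|$, it is enough to bound $L(1/2-it,g)$, for every $g$, when $t$ is large and positive.

\section{Stationary phase analysis}

We need two textbook estimates in one variable. The first consists of van der Corput's derivative tests.

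\begin{Lemma}[{\cite[Chapter VIII, \S1.2]{Stein}}]\label{tests}
Let $f$ and $G$ be smooth on a bounded interval $J$, with $f$ real and $\sup_J|G|+\int_J|G'|\leq V$. Let $\rho>0$. Then, with absolute implied constants,
\[
\int_JG(x)e^{if(x)}dx\ll
\begin{cases}
V\rho^{-1}&\text{if $f'$ is monotone and $|f'|\geq\rho$ on $J$},\\
V\rho^{-1/2}&\text{if $|f''|\geq\rho$ on $J$}.
\end{cases}
\]
\end{Lemma}

The second is the leading term of the stationary phase expansion for one fixed phase.

\begin{Lemma}\label{sp}
Let $W$ be a smooth function satisfying \eqref{W bound}. For $t\geq1$, uniformly for $v$ in a compact subset of $(0,\infty)$,
\[
\int_\BR W(ve^u)e^{it(e^u-u)}du=\sqrt{\frac{2\pi}t}\,e^{i(t+\pi/4)}W(v)+O\Big(\frac1t\Big),
\qquad
\int_\BR W(ve^u)e^{-it(e^u+u)}du\ll\frac1t.
\]
\end{Lemma}

\begin{proof}
The function $h(u)=W(ve^u)$ and its derivative decay exponentially as $u\to\pm\infty$. Since $1/(e^u+1)$ and its derivative are bounded, one integration by parts gives the second estimate. For the first, fix $U\in C_c^\infty(\BR)$ equal to $1$ on $[-1,1]$. The same argument, with $1/(e^u-1)$, shows that $(1-U)h$ contributes $O(1/t)$. The phase $e^u-u$ has a single critical point, at $u=0$, where its value and its second derivative equal $1$. By the stationary phase formula \cite[Theorem 7.7.5]{Hor}, the contribution of $Uh$ is $\sqrt{2\pi/t}\,e^{i(t+\pi/4)}h(0)+O(\|Uh\|_{C^2}/t)$.
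\end{proof}

\section{The Set up}

In this section we deduce Theorem \ref{main theorem} from Proposition \ref{main prop}. Implied constants may depend on $g$. Write the points of $\CC$ as $z=y(T+i)$ with $\alpha t\leq T\leq2\alpha t$. Then $d\mu=dT\,dy/y$ and $|z|=y\sqrt{1+T^2}$. For $t\geq4/\alpha$ it follows, with constants depending only on $\alpha$, that
\begin{equation}\label{geometry}
\mu(D_X)=\alpha t\log2,\qquad 0<\arg z\leq\frac1{\alpha t}\leq\frac14,\qquad \Im z\asymp\frac Xt,\qquad\frac14\leq\frac{\Im z}{\Im w}\leq4
\end{equation}
for all $z,w\in D_X$.

\subsection{Hecke's integral over the sector}

\begin{Lemma}\label{hecke}
For all sufficiently large $t$,
\[
\int_\CC\phi(z)|z|^{-it}d\mu(z)=Z(t)\,L(1/2-it,g),\qquad\text{where}\quad|Z(t)|\asymp t^{1/2}.
\]
\end{Lemma}

\begin{proof}
Fix $T$. For $\Re s$ large, termwise integration of \eqref{fourier} gives
\[
\int_0^\infty\phi(y(T+i))\,y^s\frac{dy}y=L(1/2+s,g)Z_T(s),\qquad
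Z_T(s)=\sum_\pm\int_0^\infty W_\pm(y)e(\pm Ty)\,y^s\frac{dy}y.
\]
The left side is entire by \eqref{decay}, and $Z_T(s)$ is holomorphic for $\Re s>-\eta$ by \eqref{W bound}. So the identity holds at $s=-it$. The integral over $\CC$ converges absolutely by \eqref{decay}, and we obtain the stated formula with
\[
Z(t)=\int_{\alpha t}^{2\alpha t}(1+T^2)^{-it/2}Z_T(-it)\,dT.
\]
Put $v=t/(2\pi T)$, which lies in $[1/(4\pi\alpha),1/(2\pi\alpha)]$, and substitute $y=ve^u$. Lemma \ref{sp} gives
\[
Z_T(-it)=v^{-it}\sum_\pm\int_\BR W_\pm(ve^u)e^{it(\pm e^u-u)}du
=v^{-it}\sqrt{\frac{2\pi}t}\,e^{i(t+\pi/4)}W_+(v)+O\Big(\frac1t\Big).
\]
Also $(1+T^2)^{-it/2}v^{-it}=(t/2\pi)^{-it}(1+T^{-2})^{-it/2}=(t/2\pi)^{-it}+O(1/t)$. Writing $T=t\tau$, we find
\[
|Z(t)|=\sqrt{2\pi t}\int_\alpha^{2\alpha}W_+\Big(\frac1{2\pi\tau}\Big)d\tau+O(1),
\]
and the last integral is a positive constant by \eqref{alpha}.
\end{proof}

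\subsection{Deduction of Theorem \ref{main theorem}}
The part of $\CC$ with $|z|\geq1$ is the disjoint union of the sets $D_X$ with $X=1,2,4,\dots$. For the other part we use the inversion $z\mapsto1/\bar z$, which preserves $\CC$ and $\mu$:
\[
\overline{\int_{\CC,\ |z|<1}\phi(z)|z|^{-it}d\mu}=\int_{\CC,\ |z|>1}\Big(\frac z{|z|}\Big)^k\phi^*(z)|z|^{-it}d\mu.
\]
By \eqref{geometry} we have $(z/|z|)^k=1+O(1/t)$, so dropping this factor changes the integral over $D_X$ by $O(\sup_{D_X}|\phi^*|)$. By \eqref{decay} and \eqref{geometry}, both $\phi$ and $\phi^*$ are $O(e^{-\kappa X/t})$ on $D_X$, for some $\kappa=\kappa(g)>0$. Now apply Lemma \ref{hecke}, and then Proposition \ref{main prop} to $\phi$ and $\phi^*$ with $\delta=t^{-2/3}$. For large $t$ this gives
\begin{align*}
t^{1/2}|L(1/2-it,g)|&\ll\sum_{X=1,2,4,\dots}\Big(|S_\phi(X)|+|S_{\phi^*}(X)|+e^{-\kappa X/t}\Big)\\
&\ll t^{1/3}\sum_{X=1,2,4,\dots}\Big(t^{1/2}+(X\log2X)^{1/2}\Big)e^{-\kappa X/t}\ll t^{5/6}\log t.
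\end{align*}
In view of \S\ref{sym}, Theorem \ref{main theorem} follows. \qed

\section{\texorpdfstring{Analysis of $\CI(\gamma)$}{Analysis of I(gamma)}}

It remains to prove Proposition \ref{main prop}. Implied constants now depend only on $q$, $k$ and $\alpha$. Apply Lemma \ref{vdc} with $\Gamma=\Gamma(q)$, taking $\Psi(z)=|z|^{-it}$ on $D_X$ and $\Psi=0$ elsewhere. This gives
\begin{equation}\label{after vdc}
|S_\phi(X)|^2\ll\frac1\delta\sup_{D_X}|\phi|^2\sum_{\gamma\in\Gamma(q)}|\CI(\gamma)|,\qquad
\CI(\gamma)=\int_{E_\gamma}\Big|\frac z{\gamma z}\Big|^{it}e^{ik\theta_\gamma(z)}\Lambda(\theta_\gamma(z))\,\frac{dx\,dy}{y^2},
\end{equation}
where
\[
E_\gamma=\{z\in D_X:\ \gamma z\in D_X,\ |\theta_\gamma(z)|\leq\delta\}.
\]

We integrate first in $x$, with $y$ fixed. The set $E_\gamma$ is cut out by a bounded number of circles and lines, so $x$ runs over $O(1)$ intervals. On each of them $\theta_\gamma$ is monotone, and is either nowhere zero (if $c\neq0$) or identically zero. Hence the amplitude $e^{ik\theta_\gamma}\Lambda(\theta_\gamma)$ satisfies the hypothesis of Lemma \ref{tests} with $V\ll1$. Put
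\[
w=\gamma z,\qquad j=cz+d,\qquad f(x)=t\log|z/w|.
\]
Since $dw/dx=j^{-2}$ and $dj/dx=c$, the phase $f$ has derivatives
\begin{equation}\label{derivatives}
f'(x)=t\Re\Big(\frac1z-\frac1{j^2w}\Big),\qquad
f''(x)=t\Re\Big(\frac{2c}{j^3w}-\frac1{z^2}+\frac1{j^4w^2}\Big).
\end{equation}
The $y$-integral is estimated trivially. As $y\asymp X/t$, it contributes a factor $O(t/X)$.

\subsection{\texorpdfstring{Contribution of $c=0$}{Contribution of c=0}}
Here $a=d=1$, so $j=1$ and $w=z+b$, and $E_\gamma$ is empty unless $|b|<2X$. For $b=0$ we have $\CI(\gamma)=\mu(D_X)\ll t$. For $b\neq0$, \eqref{derivatives} becomes
\[
f'(x)=tb\Re\frac1{zw},\qquad f''(x)=-tb\Re\Big(\frac1{z^2w}+\frac1{zw^2}\Big).
\]
The arguments of $z$ and $w$ lie in $(0,1/4]$, so $|f'|\gg t|b|/X^2$ and $f''$ does not vanish. The first derivative test gives $\CI(\gamma)\ll(t/X)\cdot X^2/(t|b|)=X/|b|$. Therefore
\begin{equation}\label{c zero}
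\sum_{\gamma:\ c=0}|\CI(\gamma)|\ll t+X\log2X.
\end{equation}

\subsection{\texorpdfstring{Contribution of $c\neq0$}{Contribution of c nonzero}}
Let $z\in E_\gamma$. Since $|j|^2=\Im z/\Im w$, \eqref{geometry} gives $1/2\leq|j|\leq2$. Also $|\arg(j^3w)|\leq3\delta+1/4\leq1<\pi/3$. Hence
\[
\Big|\Re\frac{2c}{j^3w}\Big|\geq\frac{|c|}{16X},\qquad\text{while}\qquad\Big|\frac1{z^2}\Big|+\Big|\frac1{j^4w^2}\Big|\leq\frac{17}{X^2}\leq\frac{17}X.
\]
As $c$ is a nonzero multiple of $q\geq1000$, we conclude from \eqref{derivatives} that $|f''|\geq t|c|/(32X)$ on $E_\gamma$. The second derivative test gives
\begin{equation}\label{I bound}
\CI(\gamma)\ll\frac tX\Big(\frac X{t|c|}\Big)^{1/2}=\Big(\frac t{|c|X}\Big)^{1/2}.
\end{equation}

Next we count the matrices for which $E_\gamma$ is nonempty. From $|c|y=|\Im j|\leq2\delta$ we get $|c|\ll\delta t/X$. From $d=j-cz$ and $a=cw+1/j$ we get $|a|,|d|\leq4|c|X$. Given $c$, there are thus $O(|c|X)$ choices of $d$. The congruence $ad\equiv1\pmod c$ then leaves $O(X)$ choices of $a$, and these determine $b$. So each $c$ occurs for $O(|c|X^2)$ matrices, and \eqref{I bound} yields
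\begin{equation}\label{c nonzero}
\sum_{\gamma:\ c\neq0}|\CI(\gamma)|\ll t^{1/2}X^{3/2}\sum_{1\leq c\ll\delta t/X}c^{1/2}\ll\delta^{3/2}t^2.
\end{equation}
Inserting \eqref{c zero} and \eqref{c nonzero} into \eqref{after vdc} completes the proof of Proposition \ref{main prop}. \qed

\end{document}
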